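\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the normal scalar curvature conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the normal scalar curvature (DDVV) inequality, a theorem of Lu and of Ge and Tang. The sharp constant is obtained by subtracting two of the critical point equations of an extremal tuple of matrices. The same computation gives the equality case, the inequality behind Lu's pinching theorem, and the sharp constants for complex and quaternionic Hermitian matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider an isometric immersion of $M^n$, $n\geq 2$, into a space form $N^{n+m}(c)$, with second fundamental form $h$ and mean curvature vector $H=\frac1n\operatorname{trace}h$. In orthonormal frames $\{e_i\}$ and $\{\xi_r\}$ of the tangent and normal bundles, the normalized scalar curvature and normal scalar curvature are
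\begin{align*}
\rho&=\frac{2}{n(n-1)}\sum_{i<j}R(e_i,e_j,e_j,e_i),\\
\rho^\perp&=\frac{2}{n(n-1)}\Big(\sum_{i<j}\sum_{r<s}\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle^2\Big)^{1/2}.
\end{align*}
The following statement was conjectured by De Smet, Dillen, Verstraelen and Vrancken~\cite{ddvv}, and proved independently by Lu~\cite{lu} and by Ge and Tang~\cite{gt}.

\begin{theorem}\label{geom}
At every point of $M$ we have $\rho+\rho^\perp\leq |H|^2+c$.
\end{theorem}

The purpose of this paper is to give a simpler proof.

As observed in~\cite{dfv}, the problem is one of linear algebra. Write $\|\cdot\|$ for the Hilbert--Schmidt norm and $[A,B]=AB-BA$. For a tuple $(A_1,\dots,A_m)$ of $n\times n$ matrices, put
\[
S=\sum_{r}\|A_r\|^2,\qquad F=\sum_{r,s}\|[A_r,A_s]\|^2=2\sum_{r<s}\|[A_r,A_s]\|^2 .
\]
Take $A_r$ to be the traceless part of the shape operator in the direction $\xi_r$, so that $|h|^2=S+n|H|^2$. The Gauss equation gives $n(n-1)(\rho-c)=n^2|H|^2-|h|^2$, and the Ricci equation gives $\langle R^\perp(e_i,e_j)\xi_r,\xi_s\rangle=\langle[A_r,A_s]e_i,e_j\rangle$. Hence
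\[
n(n-1)(|H|^2+c-\rho)=S,\qquad n(n-1)\rho^\perp=\sqrt F,
\]
and Theorem~\ref{geom} is a consequence of the next result.

\begin{theorem}\label{main}
For all $n,m$ and all real symmetric $n\times n$ matrices $A_1,\dots,A_m$, we have $F\leq S^2$.
\end{theorem}

Before the general solution, this was known for $m=2$~\cite{cdk}, $n=2$~\cite{ddvv}, $n=3$~\cite{cl} and $m=3$~\cite{lu2}; the last two papers use Lagrange multipliers. Later work is surveyed in~\cite{survey}.

The two general proofs that we know both start with a case analysis of the eigenvalue gaps of a symmetric matrix that exceed its norm. Lu~\cite{lu} then estimates a characteristic polynomial, deduces a sharp commutator inequality for orthogonal families of matrices, and applies it to an extremal tuple. Ge and Tang~\cite{gt} deduce estimates for orthonormal bases of the space of symmetric matrices, and conclude by a continuity method on the space of such bases. Our proof needs neither the case analysis nor these intermediate commutator inequalities.

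The idea is as follows. If $A_1=\diag(\lambda_1,\dots,\lambda_n)$, then $[A_1,A_r]_{ij}=(\lambda_i-\lambda_j)(A_r)_{ij}$. Therefore
\begin{equation}\label{energy}
\sum_{r\geq2}\|[A_1,A_r]\|^2=\sum_{i<j}w_{ij}(\lambda_i-\lambda_j)^2,
\qquad w_{ij}:=2\sum_{r\geq2}(A_r)_{ij}^2 .
\end{equation}
Lu varies an extremal tuple by rescaling $A_1$, and must then bound this quadratic form. We vary each $\lambda_i$ separately, which gives a linear system for the $\lambda_i$. When we subtract the equation of the smallest $\lambda_i$ from that of the largest, the result can be estimated term by term.

The use of an extremal tuple whose largest matrix is diagonal is taken from~\cite{lu}, and the bounds~\eqref{weights} below have counterparts there. Lemma~\ref{two} is a form of the Anderson--Morley bound for graph Laplacians~\cite{am} (see~\cite{db} for weighted graphs), and comparing the extreme coordinates of an eigenvector is a standard device in that subject. Our contribution is to observe that this device, applied to the critical point equations, replaces the technical part of the earlier proofs.

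The proof occupies \S\ref{inv} and \S\ref{proof}, and uses only compactness, differentiation and the spectral theorem. The remaining sections are not needed for it: \S\ref{equal} treats the equality case and \S\ref{appl} gives two further uses of the method. The paper~\cite{lu} also proves the B\"ottcher--Wenzel inequality by a separate argument, which we do not revisit; a short proof is in~\cite{lu3}.

\section{Invariance}\label{inv}

The group $G=O(n)\times O(m)$ acts on tuples: $p\in O(n)$ by $A_r\mapsto pA_rp^{-1}$, and $q\in O(m)$ by $A_r\mapsto\sum_sq_{rs}A_s$. Both $S$ and $F$ are invariant. This is clear for $p$. For fixed $i,j$, the action of $q$ multiplies the vector $((A_r)_{ij})_r$ by $q$ and conjugates the matrix $([A_r,A_s]_{ij})_{r,s}$ by $q$, so it preserves their norms.

For $u\in\R^m$, write $A(u)=\sum_ru_rA_r$. We call a tuple of symmetric matrices \emph{normalized} if
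\begin{enumerate}
\item $\|A(u)\|\leq\|A_1\|$ for all unit vectors $u$;
\item $A_1=\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\geq\dots\geq\lambda_n$.
\end{enumerate}

\begin{prop}\label{normal}
Every $G$-orbit contains a normalized tuple. For such a tuple, the weights in~\eqref{energy} satisfy
\begin{equation}\label{weights}
w_{ij}\leq\|A_1\|^2\quad(i\neq j),\qquad\quad
\sum_{i<j}w_{ij}\leq\sum_{r\geq2}\|A_r\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Choose a unit vector $u$ maximizing $\|A(u)\|$, apply an element of $O(m)$ with first row $u$, and diagonalize the new $A_1$. The resulting tuple is normalized.

If $w_{ij}\neq0$, let $v$ be the unit vector in the direction of $((A_r)_{ij})_r$. The $(i,j)$ and $(j,i)$ entries of $A(v)$ both equal $\sqrt{w_{ij}/2}$, so
\begin{equation}\label{entry}
w_{ij}\leq\|A(v)\|^2\leq\|A_1\|^2 .
\end{equation}
Finally, $\sum_{i<j}w_{ij}$ is the sum of the squares of the off-diagonal entries of $A_2,\dots,A_m$.
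\end{proof}

\section{Proof of the normal scalar curvature conjecture}\label{proof}

\begin{lemma}\label{two}
Let $w_{ij}=w_{ji}\geq0$ and $\mu>0$. Suppose that $\lambda_1\geq\dots\geq\lambda_n$ are not all zero and satisfy
\begin{equation}\label{crit}
\mu\lambda_i=\sum_{j\neq i}w_{ij}(\lambda_i-\lambda_j),\qquad i=1,\dots,n.
\end{equation}
Then $\mu\leq w_{1n}+\sum_{i<j}w_{ij}$.
\end{lemma}

\begin{proof}
If the $\lambda_i$ were all equal, they would vanish by~\eqref{crit}. So $\lambda_1>\lambda_n$. Subtracting the last equation from the first and dividing by $\lambda_1-\lambda_n$, we obtain
\begin{equation}\label{diff}
\mu=\sum_{j>1}w_{1j}\,\frac{\lambda_1-\lambda_j}{\lambda_1-\lambda_n}
+\sum_{j<n}w_{jn}\,\frac{\lambda_j-\lambda_n}{\lambda_1-\lambda_n}.
\end{equation}
Each fraction is at most $1$, and $w_{1n}$ is the only weight that occurs twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
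Let $\mu$ be the maximum of $F$ on the sphere $S=1$. By homogeneity, $\mu S^2-F\geq0$ for all tuples. We must show that $\mu\leq1$, and may assume that $\mu>0$.

By Proposition~\ref{normal}, the maximum is attained at a normalized tuple, and then $A_1\neq0$. Keep $A_2,\dots,A_m$ fixed and let the diagonal entries of $A_1$ vary freely. By~\eqref{energy},
\[
S=\sum_i\lambda_i^2+\text{const},\qquad
F=2\sum_{i<j}w_{ij}(\lambda_i-\lambda_j)^2+\text{const}.
\]
The function $\mu S^2-F$ is nonnegative everywhere and vanishes at our tuple, so its derivative in each $\lambda_i$ vanishes there. Since $S=1$, this reads
\[
4\mu\lambda_i-4\sum_{j\neq i}w_{ij}(\lambda_i-\lambda_j)=0,
\]
which is~\eqref{crit}. Lemma~\ref{two} and~\eqref{weights} now give
\begin{equation}\label{chain}
\mu\leq w_{1n}+\sum_{i<j}w_{ij}\leq\|A_1\|^2+\sum_{r\geq2}\|A_r\|^2=1 .
\end{equation}
This proves Theorem~\ref{main}, and with it Theorem~\ref{geom}.
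\end{proof}

\section{The equality case}\label{equal}

The extremal tuples were classified by Ge and Tang~\cite{gt}. Their result can be read off from~\eqref{chain}. Let $E_{ij}$ denote the matrix units.

\begin{theorem}
Let $n,m\geq2$. A tuple of real symmetric matrices satisfies $F=S^2$ if and only if its $G$-orbit contains
\[
\big(t(E_{11}-E_{nn}),\ t(E_{1n}+E_{n1}),\ 0,\dots,0\big)
\]
for some $t\geq0$.
\end{theorem}

\begin{proof}
The displayed tuple has $S=4t^2$ and $F=16t^4$.

For the converse we may assume that $F=S=1$. Every normalized tuple in the orbit is a maximizer with $\mu=1$, so it gives equality throughout~\eqref{chain}. Thus, for every such tuple,
\begin{enumerate}
\item[(a)] $w_{1n}=\|A_1\|^2$;
\item[(b)] $A_2,\dots,A_m$ have zero diagonal;
\item[(c)] $w_{1n}+\sum_{i<j}w_{ij}=1$.
\end{enumerate}
Take one of them. By (a), equality holds in~\eqref{entry} for $(i,j)=(1,n)$. Hence $A(v)=t(E_{1n}+E_{n1})$ with $t>0$, and $v$ also maximizes $\|A(u)\|$ on the unit sphere. Normalize again, this time starting from $v$. The eigenvalues of $A(v)$ are $t,0,\dots,0,-t$, so the new tuple has $A_1=t(E_{11}-E_{nn})$. For this tuple,~\eqref{diff} becomes
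\[
1=2w_{1n}+\frac12\sum_{1<j<n}(w_{1j}+w_{jn}).
\]
Comparing with (c), we see that $w_{1n}$ is the only nonzero weight $w_{ij}$ with $i<j$. By (b), $A_r=c_r(E_{1n}+E_{n1})$ for $r\geq2$, and by (a), $\sum_{r\geq 2} c_r^2=t^2$. An orthogonal transformation of $(A_2,\dots,A_m)$ takes $(c_2,\dots,c_m)$ to $(t,0,\dots,0)$.
\end{proof}

\section{Two applications of the method}\label{appl}

We have bypassed the commutator inequality of~\cite[Lemma~2]{lu}. That inequality is also the algebraic tool in Lu's pinching theorem for minimal submanifolds of spheres, so we show that it too follows from Lemma~\ref{two}. See~\cite{ly} for a recent refinement, and for mention of another proof by Lagrange multipliers.

\begin{prop}[Lu]
Let $A_1,\dots,A_m$ be real symmetric matrices with $\|A_1\|=1$. Suppose that $A_2,\dots,A_m$ are pairwise orthogonal and that $A_2$ has the largest norm among them. Then
\[
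\sum_{r\geq2}\|[A_1,A_r]\|^2\leq\|A_2\|^2+\sum_{r\geq2}\|A_r\|^2 .
\]
\end{prop}

\begin{proof}
Diagonalize $A_1$. The left side is at most the maximum $\mu$ of the quadratic form~\eqref{energy} on the unit sphere of $\R^n$, and we may assume that $\mu>0$. A maximizing vector satisfies~\eqref{crit}. After reordering the indices, Lemma~\ref{two} gives $\mu\leq w_{1n}+\sum_{i<j}w_{ij}$. By orthogonality, $\|\sum_{r\geq2}v_rA_r\|\leq\|A_2\|$ for every unit vector $(v_2,\dots,v_m)$. The proof of~\eqref{weights} therefore gives $w_{1n}\leq\|A_2\|^2$ and $\sum_{i<j}w_{ij}\leq\sum_{r\geq2}\|A_r\|^2$.
\end{proof}

The proof of Theorem~\ref{main} also works for Hermitian matrices. The complex case below, with constant $4/3$, is due to Ge, Xu, You and Zhou~\cite{gxyz}. The quaternionic constant $8/5$ is not among those tabulated in~\cite{survey}.

\begin{theorem}
Let $\mathbb K$ be $\R$, $\mathbb C$ or $\mathbb H$, and let $d=\dim_\R\mathbb K$. Hermitian $n\times n$ matrices $A_1,\dots,A_m$ over $\mathbb K$ satisfy
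\[
F\leq\frac{2d}{d+1}\,S^2 .
\]
The constant is optimal when $n\geq2$ and $m\geq d+1$.
\end{theorem}

\begin{proof}
Replace $O(n)$ by the unitary group over $\mathbb K$, and put $w_{ij}=2\sum_{r\geq2}|(A_r)_{ij}|^2$. A Hermitian matrix is unitarily conjugate to a real diagonal one, so normalized tuples exist and~\eqref{energy} holds. The only change in \S\ref{inv} is that the argument for~\eqref{entry} is applied to each of the $d$ real components of $((A_r)_{ij})_r$, which gives $w_{ij}\leq d\|A_1\|^2$.

Let $\mu$ be the maximum of $F$ on $S=1$, and assume that $\mu>0$. At a normalized maximizer we get $\mu\leq w_{1n}+\sum_{i<j}w_{ij}$, exactly as in \S\ref{proof}. With $x=\|A_1\|^2$, we have $w_{1n}\leq dx$ and $w_{1n}\leq\sum_{i<j}w_{ij}\leq1-x$. Hence
\[
\mu\leq\min\{1+(d-1)x,\ 2-2x\}\leq\frac{2d}{d+1},
\]
where we use the first bound if $x\leq1/(d+1)$ and the second otherwise.

For optimality, take $E_{11}-E_{22}$ and the $d$ matrices $zE_{12}+\bar zE_{21}$, where $z$ runs over the standard real basis of $\mathbb K$, and let the remaining matrices be zero. These $d+1$ matrices anticommute, and their upper left $2\times2$ blocks are unitary. Thus $S=2(d+1)$ and $F=8d(d+1)$.
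\end{proof}

\end{document}
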